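# Exact oblique breathers in the flow of a two-component Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional coupled Gross-Pitaevskii equations have exact stationary oblique breathers. They are exponentially localized across a line inclined to the flow, and their two densities oscillate in counter phase along it. For equal intra-species constants and flow velocities above an explicit value, they exist at finite amplitude for any miscible inter-species constant, at every angle inside the density Mach cone, and for almost every period in a window. At small amplitude we find the profile explicitly, also for unequal constants. There are then two families. One is exactly localized. The other continues the known mKdV approximation away from the polarization Mach cone and is constructed with an exponentially small error.

*Introduction.*—A supersonic condensate flowing past an obstacle develops ship waves outside the Mach cone and oblique dark solitons inside it [1,2]. A two-component condensate has a density cone and a polarization cone, and it supports oblique dark-dark solitons [3]. These solitons are exact solutions of the Gross-Pitaevskii (GP) equations.

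Kamchatnov and Kartashov [4] found numerically that a polarized obstacle produces a different structure, the *oblique breather*. Noting that no exact breathers of the GP system were known, they approximated it by a breather of the one-dimensional mKdV equation [5]. This requires small amplitude, long waves, equal intra-species constants, and an angle close to the polarization cone. Moreover, in the notation of the arXiv text of [4], the envelope and carrier velocities differ by $(\xi^2+\eta^2)/c_p>0$. No change of frame therefore makes that solution stationary, and a two-dimensional construction is needed.

Exact beating solitons are known in the Manakov case of equal constants, and their persistence near it has been studied numerically [6]. The closest rigorous results concern transversely modulated waves of the scalar GP equation, with a subsonic flow normal to the wave [7,8].

In this Letter we establish oblique breathers as solutions of the full two-dimensional system, without a small parameter or closeness to an integrable case. We are not aware of an earlier result of this kind. The breather is obtained as a phase-slip saddle, in the spirit of Langer and Ambegaokar [9]. The combination of growing domains, Struwe's monotonicity argument [10] and a Morse index bound follows Bellazzini and Ruiz [11]. We then derive a stationary small-amplitude theory with error estimates.

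*The model.*—We start from

$$i\partial_t\psi_j+\tfrac12\Delta\psi_j-\sum_l g_{jl}|\psi_l|^2\psi_j=U_j\psi_j,\qquad j=1,2, \tag{1}$$

where $g_{jl}=g_{lj}>0$ and $g_{12}^2<g_{11}g_{22}$. The background has densities $\rho_0/2$ and velocity $\mathbf V$. Write $\psi_j$ as the background plane wave times $f_j(\mathbf r)$, and put $\sigma_j=|f_j|^2-1$ and $G_{jl}=\rho_0g_{jl}/2$. Where $U_j=0$,

$$\tfrac12\Delta f_j+i\mathbf V\cdot\nabla f_j=(G\sigma)_jf_j . \tag{2}$$

This system is elliptic, its solutions are real analytic, and its Lagrangian is

$$\mathcal L=\sum_j\left[\tfrac12|\nabla f_j|^2+\mathbf V\cdot\mathrm{Im}(\bar f_j\nabla f_j)\right]+\tfrac12\sigma\cdot G\sigma . \tag{3}$$

The eigenvalues $c_d^2>c_p^2$ of $G$ are the squared sound velocities, and $\omega_{d,p}^2=c_{d,p}^2k^2+k^4/4$.

Let $s$ be the coordinate along a line inclined to the flow at an angle $0<\chi<\pi/2$, and $n$ the coordinate across it. In the coordinates $(n,s)$,

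$$\mathbf V=(u,w)=(V\sin\chi,\,V\cos\chi).$$

The line lies inside the density cone if $u<c_d$, and inside the polarization cone if $u<c_p$. All fields will have period $2\pi/K$ in $s$, so they consist of harmonics $e^{imKs}$. We denote the average over $s$ by $\langle\cdot\rangle$ and positive constants by $C$. By gauge and translation invariance, the following quantities do not depend on $n$:

$$\begin{aligned}
J_j&=\langle u|f_j|^2+\mathrm{Im}(\bar f_j\partial_nf_j)\rangle,\\
H&=\Big\langle\tfrac12|\partial_nf|^2-\tfrac12|\partial_sf|^2-w\sum_j\mathrm{Im}(\bar f_j\partial_sf_j)-\tfrac12\sigma\cdot G\sigma\Big\rangle .
\end{aligned}\tag{4}$$

By an *exact oblique breather* we mean such a solution of (2) in the whole plane for which $\sigma$ and $\nabla f$ decay exponentially as $|n|\to\infty$ and $\sigma_1-\sigma_2$ depends on $s$. If $g_{11}=g_{22}$, we may impose the counter-phase symmetry

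$$f_2(n,s)=f_1(n,s+\pi/K). \tag{5}$$

Stationary linear polarization waves obey

$$D(\mathbf k)\equiv c_p^2+k^2/4-(\mathbf V\cdot\mathbf k)^2/k^2=0 . \tag{6}$$

The Hessian of $\omega_p(|\mathbf k|)$ is positive definite for $\mathbf k\ne0$. Hence for $V>c_p$ the set $\{\omega_p\le\mathbf V\cdot\mathbf k\}$ is a compact, strictly convex region. On it, $k_s$ attains its maximum $K_+$ at a single point $\mathbf k_+$. If $u>c_p$, it also attains a negative minimum $-K_-$ at a point $\mathbf k_-$, and $K_-<K_+$ because $w>0$.

At both points the component $\kappa=k_n$ satisfies $\omega_p'\kappa/k=u$, so $\kappa>0$. These are the ship waves whose group velocity $\mathbf V-\nabla\omega_p$ is parallel to our line, upstream for $\mathbf k_+$ and downstream for $\mathbf k_-$. The inequalities $k^2/2\le\omega_p\le k^2/2+c_p^2$ give, for $V^2\ge2c_p^2$,

$$w+\sqrt{V^2-2c_p^2}\le K_+\le w+V . \tag{7}$$

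We call a field *nonresonant* if $K>K_+$ and either $u<c_p$, or else $u<c_d$ and (5) holds. In the second case the harmonic $m=0$ contains only the density mode. In both cases $(\mathbf V\cdot\mathbf k)^2/\omega^2$ stays below a number smaller than one on all modes present. For real two-component fields $p,q$, Fourier transformation then gives

$$Q_0\equiv\int\left\langle\tfrac12|\nabla p|^2+\tfrac12|\nabla q|^2+2p\cdot(\mathbf V\cdot\nabla)q+2p\cdot Gp\right\rangle dn\ge\frac1C\int E\,dn, \tag{8}$$

where $E=\langle p^2+|\nabla p|^2+|\nabla q|^2\rangle$.

This controls small solutions. There is $\delta_0>0$ such that any nonresonant solution $f_j=e^{p_j+iq_j}$ with $J_j=u$ and $|\sigma|+|\nabla f|<\delta_0$ on $[n_1,n_2]$ obeys

$$\int_{n_1}^{n_2}E\,dn\le C\,[E(n_1)+E(n_2)] . \tag{9}$$

An end at which the $f_j$ are constants of modulus one contributes nothing to the right-hand side.

To prove (9), write (2) as

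$$\begin{gathered}
\tfrac12\Delta p_j+\tfrac12|\nabla p_j|^2-\tfrac12|\nabla q_j|^2-\mathbf V\cdot\nabla q_j=(G\sigma)_j,\\
\nabla\cdot\mathbf I_j=0,\qquad \mathbf I_j=e^{2p_j}(\mathbf V+\nabla q_j)-\mathbf V .
\end{gathered}\tag{10}$$

The phases are periodic in $s$ because $\nabla f$ is small. Multiply the two equations by $-p_j$ and $-q_j/2$, add, and integrate. Then $Q_0$ on $[n_1,n_2]$ equals $O(\delta_0)\int E\,dn$ plus boundary terms proportional to $\langle p_j\partial_np_j\rangle$ and $\langle q_jI_{j,n}\rangle$. Since $\langle I_{j,n}\rangle=0$, we may replace $q_j$ by $q_j-\langle q_j\rangle$, so both terms are $O(E)$.

Now continue $p$ and $q-\langle q\rangle$ linearly to zero over a unit length beyond each end, and continue $\langle q\rangle$ as a constant. This adds at most $C\langle p^2+|\partial_sp|^2+|\partial_sq|^2\rangle$ per end to $Q_0$. Applying (8) yields (9).

*Oblique breathers.*—Our main result is the following.

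**(A)** *Let $g_{11}=g_{22}>g_{12}>0$, $V^2\ge2c_p^2+\frac34c_d^2$ and $u<c_d$. There is a number $K_*>K_+$ such that, for almost every $K\in(K_+,K_*)$, the system (2) has an exact oblique breather with the symmetry (5). This number satisfies*

$$K_*\ge w+\sqrt{V^2-2c_p^2+\lambda^2(c_d^2-u^2)}, \tag{11}$$

*where $\lambda>1$ solves $\lambda(\lambda+1)=2+2c_p^2/c_d^2$. The depth $\Delta\rho=\rho_0-\inf\rho$ of the dip in the total density obeys*

$$\frac{\Delta\rho}{\rho_0}\ge\frac{(K-w)^2-V^2}{2c_d^2}. \tag{12}$$

For the ratio $g_{12}/g_{11}=0.6$ used in [4], the velocity condition holds when $V\ge1.12\,c_d$. On the polarization cone, the bound (12) then exceeds $1/4$ as $K$ approaches the value in (11). Thus (A) includes strongly nonlinear breathers.

The proof has five steps, in which all fields and variations obey (5). By (7), $K>w$.

(i) *The window.* The second-order part of the action near a solution is

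$$Q(\phi)=\int\Big\langle\sum_j\left[\tfrac12|\nabla\phi_j|^2+\mathbf V\cdot\mathrm{Im}(\bar\phi_j\nabla\phi_j)+(G\sigma)_j|\phi_j|^2\right]+2P\cdot GP\Big\rangle dn, \tag{13}$$

where $P_j=\mathrm{Re}(\bar f_j\phi_j)$. The *index* of the solution is the largest dimension of a real space of compactly supported $\phi$ on which $Q$ is negative definite.

Consider the dark-dark soliton

$$f_1=f_2=f_d=(\nu\tanh\nu n-iu)/c_d,\qquad \nu^2=c_d^2-u^2,$$

and variations $\phi_1=-\phi_2$ containing only $m=\pm1$. Let $K_*$ be the supremum of those $K>w$ for which $Q<0$ on some such variation. At fixed Fourier coefficients, $K$ enters through $K^2/2\pm wK$, which increases with $K$. A negative variation therefore exists for all $w<K<K_*$. Its translates in $s$ span a plane on which $Q$ is negative definite. So *the dark-dark soliton has index at least two for $w<K<K_*$*.

For $\phi_1=\mathrm{sech}^\lambda(\nu n)\,e^{-iun-iKs}$ we find

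$$Q=\left[(K-w)^2-V^2+2c_p^2-\lambda^2\nu^2\right]\int\mathrm{sech}^{2\lambda}(\nu n)\,dn ,$$

which proves (11) after a cutoff.

Next take $K=K_+$ and $\phi_1=f_d\,y(n)(\cos\theta-iq_0\sin\theta)$, with $y$ real, $\theta=\mathbf k_+\cdot\mathbf r$ and $q_0=2\omega_p/k^2$. Put $R=|f_d|^2<1$. Using (2) for $f_d$ and $D(\mathbf k_+)=0$, we get

$$Q=2\int\left[\tfrac14R(1+q_0^2)\,y'^2-(1-R)(q_0u\kappa+c_p^2R)\,y^2\right]dn .$$

This is negative for a sufficiently wide cutoff function $y$. By continuity, $K_*>K_+$.

(ii) *A phase slip on a finite interval.* For an integer $\ell\ge1$ and $0\le n\le\ell$, set

$$f_j=1+(e^{i\alpha}-1)\,n/\ell+F_j,\qquad S=\int_0^\ell\langle\mathcal L\rangle\,dn-2u\alpha .$$

Here $\alpha\in\mathbb R$, and $F\in H^1$ vanishes at both ends. In terms of the variable $Ks$, this Hilbert space does not depend on $K$. Critical points of $S$ solve (2), and $\partial_\alpha S=0$ gives $J_1=J_2=u$.

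The uniform flow is represented by the points $(\alpha,F)=(2\pi N,0)$ with integer $N$, where $S=-4\pi uN$. The second-order part of $S$ there is $Q_0$, so these points are nondegenerate local minima.

Let $\Sigma_\ell(K)$ be the infimum of $\max S$ over paths from $(0,0)$ to $(2\pi,0)$. It is positive. The path $f_j=1+(e^{i\alpha}-1)\min(n,1)$ shows that $\Sigma_\ell\le C_0$, with $C_0$ independent of $\ell$ and $K$.

The gradient of $S$ is an invertible linear map plus a compact map. Testing $S'$ with $F$ gives

$$\|\nabla F\|_2^2+\|F\|_4^4\le C\,(1+\|S'\|\,\|F\|_{H^1}).$$

If $S$ is bounded and $S'\to0$ along a sequence, then $F$ is bounded, and so is $\alpha$ because $u>0$. Thus the Palais-Smale condition holds.

For such a functional, the mountain pass theorem with index estimates [12] states the following. If the minimax level exceeds the values at both end points, it contains a critical point whose Hessian has at most one negative eigenvalue and is not positive definite. The last property excludes the uniform flow. We obtain a nonconstant solution $f^\ell$ of index at most one.

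(iii) *A bound independent of $\ell$.* In terms of the harmonics $f_{j,m}$,

$$\partial_KS=\int\sum_{j,m}(Km^2+wm)|f_{j,m}|^2\,dn\ge\frac{K-w}{K^2}\int\langle|\partial_sf|^2\rangle\,dn . \tag{14}$$

Hence $\Sigma_\ell$ is nondecreasing and $\int\Sigma_\ell'\,dK\le C_0$. By Fatou's lemma, $\liminf_\ell\Sigma_\ell'(K)<\infty$ for almost every $K$.

We claim that, for almost every $K$, every critical point at the level $\Sigma_\ell(K)$ has $\partial_KS=\Sigma_\ell'(K)$. The functional is analytic in $(K,\alpha,F)$ and has a Fredholm Hessian. By Lyapunov-Schmidt reduction, the critical triples locally form a finite-dimensional analytic set. They therefore form a countable union of analytic manifolds [13], and on each manifold $dS=\partial_KS\,dK$.

By Sard's theorem, outside a null set of $K$ we have $dK\ne0$ at all points of these manifolds lying over $K$. Near such a point, $S$ is a function $\Sigma^{(i)}(K)$ of $K$ alone, with derivative $\partial_KS$. Countably many such functions suffice. Each set $\{\Sigma_\ell=\Sigma^{(i)}\}$ has at most countably many isolated points. At its other points the two derivatives agree whenever $\Sigma_\ell'$ exists. This proves the claim.

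Consequently, for almost every $K$, the integral $\int\langle|\partial_sf^\ell|^2\rangle\,dn$ is bounded along a sequence $\ell\to\infty$. Fix such a $K\in(K_+,K_*)$.

(iv) *Localization.* From (2),

$$\tfrac14\Delta|f_j|^2\ge\left(G_{jj}|f_j|^2-c_d^2-V^2/2\right)|f_j|^2 .$$

The maximum principle and elliptic estimates therefore bound $f^\ell$ and all its derivatives uniformly in $\ell$. By (9), each $f^\ell$ has a point where $|\sigma|+|\nabla f|\ge\delta_0$.

Move this point to the origin and pass to a locally convergent subsequence. The limit $f$ solves (2), either in the plane or in a half-plane with a constant boundary value of modulus one. It is not the uniform flow. It has $J_j=u$, index at most one, and finite $\int\langle|\partial_sf|^2\rangle\,dn$.

Since the index is at most one, $Q\ge0$ for variations supported outside a bounded interval of $n$. Any limit of translates of $f$ to $|n|=\infty$ is thus independent of $s$ and has $Q\ge0$. By (5) it has the form $f_1=f_2=re^{i\varphi}$, and $J_j=u>0$ keeps $r$ away from zero.

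We show that $r\equiv1$. (A general classification of such one-dimensional solutions is given in [14].) For these fields,

$$\tfrac12\mathcal L=\tfrac12r'^2+W(r)+\tfrac12r^2\Big(\varphi'+u-\frac u{r^2}\Big)^2+u\varphi',\qquad W=\tfrac12(1-r^2)^2\Big(c_d^2-\frac{u^2}{r^2}\Big).$$

The squared bracket containing $\varphi'$ vanishes on the solution, and $r''=W'(r)$. Given a variation $y$ of $r$, we can vary $\varphi$ so that this bracket stays zero. The resulting phase shift can be undone over a length $L$ at a cost $O(1/L)$. Therefore

$$\int\left[y'^2+W''(r)\,y^2\right]dn\ge0 . \tag{15}$$

We have $dW/d(r^2)=(r^2-1)[c_d^2-u^2(1+r^2)/(2r^4)]$. So the only critical points of $W$ are a nondegenerate maximum at some $r<1$ and the minimum at $r=1$. They have different values of $W$, so no orbit joins them, and $r'$ must vanish at some $n_0$.

Take $y=r'$ for $n>n_0$ and $y=0$ otherwise, and cut it off between $n_0+L$ and $n_0+2L$. The form (15) is then $O(1/L)$. Its bilinear pairing with a fixed test function $z$ equals $-r''(n_0)z(n_0)$ for large $L$. The Cauchy-Schwarz inequality forces $r''(n_0)=0$. Thus $r$ is constant, and (15) selects $r=1$, whence $\varphi'=0$.

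It follows that $\sigma$ and $\nabla f$ tend to zero at infinity, and $H=0$. In the half-plane case, $H=0$ gives $\partial_nf=0$ on the boundary. Continuing $f$ by its boundary value then produces an entire solution, which is uniform by analyticity. This is a contradiction, so $f$ is defined in the whole plane.

For large $n$, (9) gives $\int_n^\infty E\le CE(n)$, and likewise for $n\to-\infty$. These integrals therefore decay exponentially. Since all derivatives are bounded, $\sigma$ and $\nabla f$ do too.

(v) *Modulation.* Suppose that $\sigma_1\equiv\sigma_2$. For large $n$, (10) gives

$$(2\mathbf V+\nabla q_1+\nabla q_2)\cdot\nabla(q_1-q_2)=0 .$$

The characteristics run to $n=+\infty$, where $q_1-q_2\to0$ by (5). Hence $f_1=f_2$ for large $n$, and everywhere by analyticity.

Then $\phi=\partial_sf$ contains only harmonics $|m|\ge2$. It solves the linearized equations, so $Q(\phi)=0$. On the other hand, (13) gives

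$$Q(\phi)\ge\left[2K(K-w)-u^2/2-c_d^2\right]\int\langle|\phi|^2\rangle\,dn .$$

The bracket is positive, because $2K(K-w)>2(V^2-2c_p^2)\ge\frac32c_d^2$ by (7). So $f$ is independent of $s$ and is the unique homoclinic orbit of $r''=W'(r)$, namely the dark-dark soliton. Its index is at least two by (i), a contradiction.

Thus $\sigma_1-\sigma_2\not\equiv0$. By (5) this function changes sign under a half-period shift, so $f$ is an exact oblique breather.

To obtain (12), subtract the two equations (2) and test the result with $\phi=f_1-f_2$:

$$\int\Big\langle\tfrac12|\nabla\phi|^2+\mathbf V\cdot\mathrm{Im}(\bar\phi\nabla\phi)+c_d^2\Big(\frac{\rho}{\rho_0}-1\Big)|\phi|^2+\tfrac12c_p^2(\sigma_1-\sigma_2)^2\Big\rangle dn=0 .$$

Here $\phi$ has only odd harmonics, so the first two terms contribute at least $\frac12[(K-w)^2-V^2]\int\langle|\phi|^2\rangle\,dn$. This gives (12) and completes the proof of (A).

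The Manakov limit $c_p=0$ provides a check. The rotated dark-bright soliton of [6], written in oblique form, is

$$f_{1,2}=\frac{\epsilon\tanh\epsilon n-iu\pm\epsilon\sqrt{1-(\epsilon^2+u^2)/c_d^2}\;\mathrm{sech}(\epsilon n)\,e^{-iun-iKs}}{\sqrt{\epsilon^2+u^2}},$$

with $\epsilon^2=(K-w)^2-V^2$. It exists for $0<\epsilon^2<c_d^2-u^2$, which is exactly the window given by (7) and (11).

*Small-amplitude theory.*—Near the thresholds $K_\pm$ the profile can be found explicitly, and the restrictions on $V$ and $g_{jl}$ can be relaxed. Let $\mathbf k$ be $\mathbf k_+$ or $\mathbf k_-$, and let $\mathsf e$ be the unit eigenvector of $G$ with eigenvalue $c_p^2$. Put

$$c=\omega_p/k,\qquad h=c\kappa/k,\qquad b=(\mathsf e_1^2,\mathsf e_2^2),\qquad \beta=\tfrac12\partial_{k_n}^2D=(c/k)\,\partial_{k_n}^2\omega_p>0,$$

$$\gamma=b\cdot\left[\tfrac12c_p^2+h^2+\tfrac98c_p^4\left(G-c_p^2+\tfrac34k^2\right)^{-1}+\tfrac14(c_p^2+2uh)^2\,(G-u^2)^{-1}\right]b . \tag{16}$$

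If $g_{11}=g_{22}$, then $b=(\frac12,\frac12)$ and $G$ is to be replaced by $c_d^2$ in (16). In that case $\gamma>0$ throughout the density cone.

For $K$ slightly above $K_\pm$, define $\epsilon>0$ by $D(\kappa,\pm K)=\beta\epsilon^2$, so that $K-K_\pm$ is of order $\epsilon^2$. With $\theta=\kappa n\pm Ks$, the profile is

$$\sigma=\epsilon\sqrt{2\beta/\gamma}\;\mathsf e\;\mathrm{sech}(\epsilon n)\cos\theta+O(\epsilon^2), \tag{17}$$

uniformly in the plane. The precise statement is as follows.

**(B)** *Let $V>c_p$ and $\gamma>0$. There is $\delta>0$ such that the following holds for every sufficiently small $\epsilon$.*

**(B1)** *If $\mathbf k=\mathbf k_+$, and either $u<c_p$, or else $g_{11}=g_{22}$ and $u<c_d$, there is an exact oblique breather of the form (17).*

**(B2)** *If $\mathbf k=\mathbf k_\pm$ and $c_p<u<c_d$, there is a field of the form (17), with $\sigma,\nabla f\to0$ as $|n|\to\infty$, which solves (1) for some static potentials $|U_j|\le e^{-\delta/\epsilon}$. In the strip $|n|<\epsilon^{-4/3}$, which is much wider than the breather, it differs from an exact solution of (2) by at most $e^{-\delta/(3\epsilon)}$.*

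Analogous results are known for oblique water waves [15] and for modulating pulses of wave equations [16].

To prove (B), introduce the velocities $\mathbf v_j=\nabla\arg f_j$. Let $\mathcal P$ project each Fourier component on its wave vector; for $m=0$ it projects on the $n$ axis. It suffices to solve

$$\begin{gathered}
\mathbf v_j=-\mathcal P\,[\sigma_j(\mathbf V+\mathbf v_j)],\\
(G\sigma)_j+\mathbf V\cdot\mathbf v_j+\tfrac12\mathbf v_j^2-\frac{\Delta\sqrt{1+\sigma_j}}{2\sqrt{1+\sigma_j}}=0 .
\end{gathered}\tag{18}$$

The first equation makes $\mathbf v_j$ the gradient of a periodic phase, and it implies both the continuity equation and $J_j=u$.

We seek real fields

$$\sigma=\sum_m\int\hat\sigma_m(\xi)\,e^{im\theta+i\epsilon\xi n}\,d\xi$$

with real $\hat\sigma_m$, that is, even in $\mathbf r$. Equations (18) preserve this class, and also the symmetry (5) when it is imposed. We use the norms

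$$\|\sigma\|_a=\sum_m\int(1+|m|+\epsilon|\xi|)^a\,e^{|\xi|}\,|\hat\sigma_m|\,d\xi .$$

They are submultiplicative, and $\mathcal P$ is bounded in them. The first equation (18) is therefore solved by a Neumann series. The second becomes

$$\mathsf D\sigma+\mathcal N(\sigma)=0,$$

where $\mathsf D$ has the symbol $G-c_p^2+D$. The map $\mathcal N=O(\sigma^2)$ is analytic from $\|\cdot\|_2$ to $\|\cdot\|_0$, uniformly in $\epsilon$.

Split $\sigma=\epsilon\,\mathsf e\,\mathrm{Re}[A(\epsilon n)e^{i\theta}]+z$. The first term is the $\mathsf e$ component of the modes with $m=\pm1$ and $\epsilon|\xi|\le\delta$. In case (B1), $z$ contains all remaining modes. In case (B2), we keep only the remaining modes with $\epsilon|\xi|\le\delta$, both in $z$ and in the equation.

On the modes of $z$, the inverse of $\mathsf D$ is uniformly bounded from $\|\cdot\|_0$ to $\|\cdot\|_2$. In (B1) this follows from the definition of $\mathbf k_+$ and the condition on $u$. In (B2) it holds for small $\delta$, because $D(m\mathbf k)=(m^2-1)k^2/4$ for $m\ne0$ and $G-u^2$ is invertible. A contraction gives $z=O(\epsilon^2)$, analytic in $A$.

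Terms quadratic in $A$ have $m=0,\pm2$, so the nonlinearity in the equation for $A$ starts at cubic order. The cubic term is a convolution whose kernel is bounded, and smooth in the variables $\epsilon\xi_i$ near zero. Its value there at $K=K_\pm$ is computed below and equals $\gamma$.

Let $X^a$ be the space of envelopes with real $\hat A$ and norm $\int(1+|\xi|)^ae^{|\xi|}|\hat A|\,d\xi$. Including the cutoffs in the kernel, we obtain

$$A=\mathcal M_\epsilon\left[\gamma|A|^2A+R_\epsilon(A)\right].$$

The map $R_\epsilon:X^1\to X^0$ and its derivative are $O(\epsilon)$ on bounded sets. The multiplier $\mathcal M_\epsilon$ equals $\epsilon^2/D(\kappa+\epsilon\xi,\pm K)$ for $\epsilon|\xi|\le\delta$ and vanishes otherwise. Taylor expansion gives

$$D(\kappa+\epsilon\xi,\pm K)=\beta\epsilon^2(1+\xi^2)\,[1+O(\epsilon+\epsilon|\xi|)] .$$

So $\mathcal M_\epsilon$ differs from $1/[\beta(1+\xi^2)]$ by $O(\epsilon)$ as an operator from $X^0$ to $X^1$.

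The limiting equation $\beta(A-A'')=\gamma|A|^2A$ has the solution $A_0=\sqrt{2\beta/\gamma}\,\mathrm{sech}$. It lies in $X^1$, since $\hat A_0\propto\mathrm{sech}(\pi\xi/2)$. The linearized fixed-point equation involves the identity plus a compact operator. Its only decaying null solutions are combinations of $A_0'$ and $iA_0$, and these are excluded because $\hat A$ is real. The implicit function theorem gives $A=A_0+O(\epsilon)$, which is (17).

By the Riemann-Lebesgue lemma, $\sigma$ and $\nabla f$ vanish at infinity. In case (B1), (9) makes the decay exponential. Also $\sigma_1-\sigma_2$ depends on $s$, because $\mathsf e_1\mathsf e_2<0$.

In case (B2), the omitted part of the second equation (18) is a real function, which we call $-U_j$. It has $\|U\|_0=O(\epsilon^2)$ and spectrum in $|\xi|\ge\delta/\epsilon$. Hence $|U_j|\le e^{-\delta/\epsilon}$.

To remove this potential in the strip, replace $f_j$ by $f_j(1+\zeta_j)$. Equation (2) becomes

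$$\tfrac12\Delta\zeta+i\mathbf V\cdot\nabla\zeta-2G\,\mathrm{Re}\,\zeta=-U+O(\epsilon|\zeta|+\epsilon|\nabla\zeta|+|\zeta|^2). \tag{19}$$

The symbol on the left splits into two blocks with determinants $\omega_{d,p}^2-(\mathbf V\cdot\mathbf k)^2$. On the lines $k_s=mK_\pm$ these have finitely many real zeros $k_n$, each at most double. For $m\ne0$ this follows from strict convexity, and for $m=0$ from $u\ne c_{d,p}$.

Put $\zeta=e^{\mu n}y$ with $\mu=\epsilon^{2/5}$. Since $K-K_\pm=O(\epsilon^2)\ll\mu^2$, the resulting operator on $y$ has an inverse of norm $O(\mu^{-2})$ from $L^2$ to $H^2$. Multiply the right-hand side of (19) by the indicator function of the strip. We have $\epsilon\mu^{-2}\to0$, and $\mu|n|\le\epsilon^{-14/15}\ll1/\epsilon$ in the strip. The equation is therefore a contraction on the ball $\|y\|_{H^2}\le e^{-\delta/(2\epsilon)}$, which gives the bound in (B2).

It remains to compute the cubic coefficient. For an unmodulated wave, Eqs. (18) are the stationarity conditions for the average of

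$$\sum_j\Big[\frac{|\nabla\sigma_j|^2}{8(1+\sigma_j)}+\tfrac12(1+\sigma_j)\mathbf v_j^2+\sigma_j\mathbf V\cdot\mathbf v_j\Big]+\tfrac12\sigma\cdot G\sigma ,$$

with the mean velocities directed along $n$. We substitute

$$\sigma=A\mathsf e\cos\theta+x_0+x_2\cos2\theta,\qquad \mathbf v=(-cA\mathsf e\cos\theta+y_2\cos2\theta)\,\hat{\mathbf k}+y_0\,\hat{\mathbf n},$$

where the two-component vectors $x_i,y_i$ are $O(A^2)$. The quadratic part is $DA^2/4$. With $a=A^2b$, the quartic part is

$$\begin{aligned}
&\tfrac1{64}k^2a^2+\tfrac14x_2\cdot(G+k^2)x_2+\tfrac14y_2^2+\tfrac12c\,y_2\cdot(x_2-\tfrac12a)+(\tfrac18c^2-\tfrac3{32}k^2)\,a\cdot x_2\\
&\quad+\tfrac12x_0\cdot Gx_0+\tfrac12y_0^2+y_0\cdot(ux_0-\tfrac12ha)+\tfrac14c_p^2\,a\cdot x_0 .
\end{aligned}$$

Eliminating $y_0$ and $y_2$ and using $c^2=c_p^2+k^2/4$ leaves

$$\begin{aligned}
&-(\tfrac1{16}c_p^2+\tfrac18h^2)\,a^2+\tfrac14x_2\cdot(G-c_p^2+\tfrac34k^2)x_2+\tfrac38c_p^2\,a\cdot x_2\\
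&\quad+\tfrac12x_0\cdot(G-u^2)x_0+\tfrac14(c_p^2+2uh)\,a\cdot x_0 .
\end{aligned}$$

Its stationary value is $-\gamma A^4/8$, with $\gamma$ given by (16). Thus $DA=\gamma A^3$ to cubic order, and the proof of (B) is complete.

The theory of [4] is recovered at one edge of the $\mathbf k_-$ family. For $g_{11}=g_{22}$ and $u\to c_p$ we have $k\to0$, $h\to c_p$, $\beta\to3/4$, and

$$\gamma\to\frac{3c_p^2(9g_{11}-g_{12})}{32g_{12}} .$$

The amplitude of $\sigma_1$ in (17) becomes $(2\epsilon/c_p)\sqrt{2g_{12}/(9g_{11}-g_{12})}$, which is that of a wide mKdV breather with $\epsilon=2\eta$.

In (17), however, the crests are tilted with respect to the axis of the breather. This is what makes the wave stationary, and it gives the crests a finite length, a feature reported in [4]. The amplitude and the angle are also independent parameters, so any relation between them must come from the way the wave is generated.

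*Unequal nonlinearity constants.*—Inside the polarization cone, every matrix in (16) is positive definite. By (B1), exact oblique breathers therefore exist there for all miscible repulsive constants, every $V>c_p$, and every angle.

Between the two cones, the only negative contribution to $\gamma$ is

$$-\frac{(c_p^2+2uh)^2\,(\mathsf e_1^3+\mathsf e_2^3)^2}{4(u^2-c_p^2)},$$

and it vanishes only when $g_{11}=g_{22}$. At any fixed angle in this sector, (B2) thus applies for sufficiently small $|g_{11}-g_{22}|$. At fixed nonzero asymmetry, $\gamma$ is negative just outside the polarization cone, and the envelope equation has no localized solution there.

In conclusion, oblique breathers exist as exact, exponentially localized solutions of the coupled GP equations, at finite amplitude and arbitrarily far from the Manakov limit within the miscible range. These solutions have $K>K_+$. The downstream pattern computed in [4] matches the $\mathbf k_-$ family in position and in its long-wave limit. That family is resonant with ship waves, and for it we have proved exponential accuracy but not exact localization; weak radiation is to be expected, as for other nonintegrable breathers [17]. We have not proved stability, determined which breather a given obstacle emits, or removed the exceptional null set in (A), as was recently done for planar scalar waves [14].
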